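\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathsf{Rad}_{\Sn}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\D}{\mathsf{D}_M}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{A short proof of B\"ar's hyperspherical radius estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar has bounded the smallest Dirac eigenvalue of a closed spin manifold in terms of the hyperspherical radius and has shown that only round spheres attain the bound.
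We give a short proof of both statements.
It treats even and odd dimensions at once and quotes neither an index theorem nor a rigidity theorem for Lipschitz maps.
The map to the sphere enters the Dirac operator as a potential, not as a twist.
The leading term of the heat trace then suffices to produce a zero mode, and in the equality case the map can be read off from a smooth eigenspinor.
\end{abstract}

\maketitle

\section{Introduction}

Gromov and Lawson \cite{GL} measured the size of a closed connected oriented Riemannian $n$-manifold $M$ by mapping it to round spheres.
The resulting invariant, the hyperspherical radius $\Rad(M)$, is the largest $R$ for which some $1$-Lipschitz map from $M$ to the sphere $\Sn(R)$ of radius $R$ has nonzero degree.
For spin manifolds, B\"ar \cite{B} discovered that it controls the lowest eigenvalue $\lambda_1(\D^2)$ of the square of the Dirac operator $\D$.
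The purpose of this note is a short proof of his theorem.

\begin{maintheorem}[B\"ar]
Every closed connected Riemannian spin manifold $M$ of dimension $n\ge2$ satisfies
\begin{equation}\label{eq.main}
\lambda_1(\D^2)\le\frac{n^2}{4R^2},\qquad\text{where }R=\Rad(M).
\end{equation}
The two sides agree if and only if $M$ is isometric to $\Sn(R)$.
In that case all $1$-Lipschitz maps $M\to\Sn(R)$ of nonzero degree are smooth Riemannian isometries.
\end{maintheorem}

Like the earlier bounds of Baum \cite{Bm} and Herzlich \cite{H}, B\"ar's proof follows the strategy of Vafa and Witten \cite{VW}: topology forces a modified Dirac operator to have a zero mode, which then serves as a test spinor.
Given a Lipschitz map $f\colon M\to\Sn$, he twists with the pullback of the spinor bundle of $\Sn$.
For even $n$, the zero mode comes from the Atiyah--Singer theorem for Lipschitz bundles \cite{CHS}, and for odd $n$ from a spectral flow formula \cite{G,LSW}.
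In the equality case, $df$ turns out to be isometric almost everywhere, which does not yet exclude folds.
These are ruled out by one argument for each parity, drawing on the structure of nodal sets \cite{BN}.
Smoothness of $f$ is then obtained from the Riemannian version of Reshetnyak's rigidity theorem \cite{KMS}.
Shi's extension to manifolds with boundary \cite{S} uses the same kind of twisted operator.
For the related theorem of Llarull, Lockman and Zeidler \cite{LZ} have unified the two parities by means of Clifford-linear family index theory.

We keep the strategy but change the operator, and none of the results just listed is needed.
Let $D$ be the Dirac operator on the spinor bundle of $TM\oplus\R^{n+1}$ and let $F$ be the selfadjoint involution given by Clifford multiplication with the unit vector $f\in\R^{n+1}$.
We solve
\begin{equation}\label{eq.zeromode}
D\phi=-tF\phi
\end{equation}
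for some constant $t\ge0$.
This equation gives $\lambda_1(\D^2)\le t^2$ at once, and $t\le\frac n2\Lip(f)$ after one integration by parts.
Since it contains $f$ but not $df$, it is stable under uniform limits of maps.
For the same reason it can be solved for $f$ wherever $\phi\neq0$, which reduces the equality discussion to a few lines.
The existence of a solution is proved directly, using only the leading term of the heat trace of $D^2$.

Several ingredients are borrowed.
Dirac operators with such potentials go back to Callias \cite{C} and are an established tool in scalar curvature geometry \cite{CZ,WXY}.
The operator $D+tF$ is also a version of the spectral localizer of Loring and Schulz-Baldes \cite{LS}.
Detecting eigenvalue crossings by an integrated heat trace and expanding it in a Dyson series is the method of Getzler \cite{G}.
From \cite{B} we take the idea of the pointwise bound by singular values and the observation that, in the equality case, the zero mode is a smooth eigenspinor.
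What appears to be new is that \eqref{eq.zeromode} yields the sharp constant in \eqref{eq.main}, and the resulting proof of rigidity.

Section~\ref{sec.rad} collects the two facts about Lipschitz maps that we need.
Section~\ref{sec.potential} introduces the operator and contains three lemmas, from which the main theorem is deduced in Section~\ref{sec.proof}.
Some remarks follow in Section~\ref{sec.conclusion}.

\section{The hyperspherical radius}\label{sec.rad}

From now on, $M$ is as in the main theorem and $\Sn\subset\R^{n+1}$ is the unit sphere.
Lipschitz constants refer to the Riemannian distances.

\begin{definition}
The \emph{hyperspherical radius} $\Rad(M)$ is the supremum of $1/\Lip(f)$ over all Lipschitz maps $f\colon M\to\Sn$ with $\deg(f)\ne0$.
\end{definition}

\begin{remark}\label{rem.max}
Such maps exist: collapse the complement of a small ball.
They are surjective, so $\Lip(f)\ge\pi/\operatorname{diam}(M)$.
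Hence $0<\Rad(M)<\infty$.
Uniformly close maps to $\Sn$ are homotopic and thus have the same degree.
By the Arzel\`a--Ascoli theorem, the supremum is therefore attained.
\end{remark}

\begin{remark}\label{rem.smooth}
Every Lipschitz map $M\to\Sn$ is a uniform limit of smooth maps $M\to\Sn$ with uniformly bounded Lipschitz constants.
To construct them, mollify the components in finitely many charts, patch with a partition of unity and project radially to $\Sn$.
\end{remark}

\section{Spinors with a Lipschitz potential}\label{sec.potential}

Fix an irreducible complex Clifford module for $\R^n\oplus\R^{n+1}$.
It has dimension $2^n$.
Let $S\to M$ be the Hermitian bundle with connection associated to this module by the spin structure of $M$.
We write $c(X)$ for Clifford multiplication by $X\in TM$, and $\gamma(v)$ for $i$ times Clifford multiplication by $v\in\R^{n+1}$.
Then $c(X)$ is skewadjoint, $\gamma(v)$ is selfadjoint and parallel, and
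\[
c(X)^2=-|X|^2,\qquad \gamma(v)^2=|v|^2,\qquad c(X)\gamma(v)=-\gamma(v)c(X).
\]
Let $\gamma_0,\dots,\gamma_n$ be the involutions corresponding to the standard basis of $\R^{n+1}$.
They anticommute with the Dirac operator $D=\sum_jc(e_j)\nabla_{e_j}$ of $S$, where $e_1,\dots,e_n$ is a local orthonormal frame.
In particular, the spectrum of $D$ is symmetric about $0$, multiplicities included.

As a Clifford module for $\R^n$, our module is a sum of irreducible ones, and each of these is the usual spinor module up to the sign of Clifford multiplication.
Thus $D$ is a direct sum of copies of $\pm\D$.
Consequently,
\[
\lambda_1(D^2)=\lambda_1(\D^2)
\qquad\text{and}\qquad
D^2=\nabla^*\nabla+\tfrac14\scal ,
\]
the latter being the Lichnerowicz formula \cite[Thm.~II.8.8]{LM}.
We denote the $L^2$-product and its norm by $(\cdot,\cdot)$ and $\|\cdot\|$, the fibrewise trace by $\tr$ and the operator trace by $\Tr$.

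Let $f=(f_0,\dots,f_n)\colon M\to\Sn$ be Lipschitz.
Put
\begin{equation}\label{eq.FC}
F:=\gamma(f)=\sum_{a=0}^nf_a\gamma_a,
\qquad
C:=\sum_{j=1}^nc(e_j)\gamma(df(e_j))=\sum_{a=0}^nc(\grad f_a)\gamma_a .
\end{equation}
Then $F$ is a Lipschitz field of selfadjoint involutions and $C$ is an $L^\infty$-endomorphism field.
The Leibniz rule gives
\begin{equation}\label{eq.anticomm}
DF+FD=C\qquad\text{on }H^1(M;S).
\end{equation}
We study the operators
\[
D_t:=D+tF,\qquad t\in\R .
\]
As bounded symmetric perturbations of $D$, they are selfadjoint with domain $H^1(M;S)$ and have compact resolvent.
We write $|df|_1$ for the sum of the singular values of $df$, so that $|df|_1\le n\,\Lip(f)$.

\begin{lemma}\label{lem.algebra}
Wherever $f$ is differentiable, $C$ is selfadjoint with operator norm at most $|df|_1$, and
\[
\tr(FC^n)\,\vol_M=\pm\,2^n\,n!\,f^*\vol_{\Sn}
\]
with a sign that does not depend on the point.
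\end{lemma}

\begin{proof}
Choose positively oriented orthonormal bases $(e_j)$ of $T_pM$ and $(u_j)$ of $T_{f(p)}\Sn=f(p)^\perp$ with $df(e_j)=\mu_ju_j$, where $\mu_j\in\R$.
Then $C=\sum_j\mu_j\tau_j$ with $\tau_j:=c(e_j)\gamma(u_j)$, and $F,\tau_1,\dots,\tau_n$ are commuting selfadjoint involutions.
Since $|df|_1=\sum_j|\mu_j|$, the first claim follows.

Now expand $FC^n$.
A monomial in which some $\tau_j$ does not occur anticommutes with $\gamma(u_j)$ and is therefore traceless.
The other monomials add up to $n!\,\mu_1\cdots\mu_n\,F\tau_1\cdots\tau_n$.
The involution $F\tau_1\cdots\tau_n$ is a fixed multiple of the Clifford volume element of $T_pM\oplus\R^{n+1}$.
As $2n+1$ is odd, this element acts as a scalar independent of $p$.
\end{proof}

The next lemma is the source of the sharp constant.

\begin{lemma}\label{lem.estimate}
If $t\ge0$ and $\phi\in\ker(D_t)$, then $|D\phi|=t|\phi|$ almost everywhere and
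\begin{equation}\label{eq.estimate}
2t\,\|\phi\|^2\le\int_M|df|_1\,|\phi|^2\le n\,\Lip(f)\,\|\phi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $D\phi=-tF\phi$ and $F$ is unitary.
This gives the first claim and, by \eqref{eq.anticomm},
\[
(C\phi,\phi)=2\Re(D\phi,F\phi)=-2t\,\|\phi\|^2 .
\]
Now apply the norm bound of Lemma~\ref{lem.algebra}.
\end{proof}

For the rest of this section, let $f$ be smooth and put $L:=\max_M|df|_1$.
By \eqref{eq.anticomm}, for $t\ge0$,
\begin{equation}\label{eq.square}
D_t^2=D^2+tC+t^2\ \ge\ D^2+t^2-Lt .
\end{equation}
For each $\eps>0$, the min-max principle therefore yields
\begin{equation}\label{eq.integrable}
\int_0^\infty\Tr\big(e^{-\eps^2D_t^2}\big)\,dt
\le\Tr\big(e^{-\eps^2D^2}\big)\int_0^\infty e^{-\eps^2(t^2-Lt)}\,dt<\infty ,
\end{equation}
and we may define
\[
J(\eps):=\eps\int_0^\infty\Tr\big(Fe^{-\eps^2D_t^2}\big)\,dt .
\]
We compute its limit from the local Weyl law (see \cite[Thm.~2.30]{BGV}): every smooth endomorphism field $A$ of $S$ satisfies
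\begin{equation}\label{eq.weyl}
\lim_{\eps\to0}\eps^n\Tr\big(Ae^{-\eps^2D^2}\big)=(4\pi)^{-n/2}\int_M\tr(A).
\end{equation}

\begin{lemma}\label{lem.degree}
If $f$ is smooth, then $\lim_{\eps\to0}J(\eps)=\pm\sqrt\pi\,\deg(f)$.
\end{lemma}

\begin{proof}
Let $0<\eps\le1$ and write $H_\sigma:=e^{-\sigma\eps^2D^2}$.
Substitute $y=\eps t$, so that $\eps^2D_t^2=y^2+\eps^2D^2+\eps yC$.
The Dyson series for the bounded perturbation $\eps yC$ gives
\[
J(\eps)=\int_0^\infty e^{-y^2}\sum_{k=0}^\infty(-\eps y)^k\int_{\Delta_k}\Tr(P_k)\,d\sigma\,dy,
\qquad
P_k:=FH_{\sigma_0}CH_{\sigma_1}\cdots CH_{\sigma_k}.
\]
Here $\Delta_k=\{\sigma_j>0,\ \sigma_0+\dots+\sigma_k=1\}$ has measure $1/k!$.
H\"older's inequality for the Schatten norms with exponents $1/\sigma_j$ bounds the trace norm of $P_k$ by $L^k\Tr(H_1)$.
This justifies taking the trace term by term.
Together with \eqref{eq.weyl} it also gives
\begin{equation}\label{eq.hoelder}
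|\Tr(P_k)|\le KL^k\eps^{-n}
\end{equation}
for a constant $K$ depending only on $M$.
We show that only $k=n$ contributes to the limit.

\emph{The terms with $k<n$.}
Insert the sums over $a$ from \eqref{eq.FC} into $P_k$ and expand.
Each summand involves at most $k+1\le n$ of the indices $0,\dots,n$, so it omits some index $b$.
The involution $\gamma_b$ commutes with $H_\sigma$.
For $a\ne b$, it commutes with $c(\grad f_a)\gamma_a$ and anticommutes with $f_a\gamma_a$.
Hence it anticommutes with the summand, which is therefore traceless.
Thus $\Tr(P_k)=0$.

\emph{The terms with $k>n$.}
By \eqref{eq.hoelder}, their total contribution is at most $K\eps\int_0^\infty e^{-y^2+Ly}\,dy$ in absolute value, and this tends to $0$.

\emph{The term with $k=n$.}
Since $D^2$ has scalar principal symbol, $[D^2,C]$ is a differential operator of order at most one.
By the spectral theorem, $e^{-rD^2}\colon L^2\to H^1$ has norm $O(r^{-1/2})$ for $0<r\le1$.
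The identity
\[
[C,e^{-sD^2}]=\int_0^se^{-(s-r)D^2}\,[D^2,C]\,e^{-rD^2}\,dr
\]
thus shows that $[H_\sigma,C]$ has operator norm $O(\eps)$ for $0\le\sigma\le1$.
Moving the heat operators in $P_n$ to the right, we get
\[
P_n-FC^nH_1=\sum_{j=1}^nFC^{j-1}\,[H_{\sigma_0+\dots+\sigma_{j-1}},C]\,H_{\sigma_j}(CH_{\sigma_{j+1}})\cdots(CH_{\sigma_n}).
\]
Fix a point of $\Delta_n$.
Each summand ends with $H_{\sigma_n}$, whose trace norm is $O(\eps^{-n})$, so the right-hand side has trace $O(\eps^{1-n})$.
By \eqref{eq.weyl}, it follows that $\eps^n\Tr(P_n)\to(4\pi)^{-n/2}\int_M\tr(FC^n)$.
The convergence is dominated on $\Delta_n$ by \eqref{eq.hoelder}.

Combining the three cases with Lemma~\ref{lem.algebra}, we obtain
\begin{align*}
\lim_{\eps\to0}J(\eps)
&=\frac{(-1)^n}{n!\,(4\pi)^{n/2}}\int_0^\infty y^ne^{-y^2}\,dy\int_M\tr(FC^n)\\
&=\pm\frac{\Gamma(\frac{n+1}2)}{2\pi^{n/2}}\,\vol(\Sn)\deg(f)
=\pm\sqrt\pi\,\deg(f).\qedhere
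\end{align*}
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

Both sides of \eqref{eq.main} scale in the same way, so we assume $\Rad(M)=1$.
Let $f\colon M\to\Sn$ be any $1$-Lipschitz map of nonzero degree.
There is one by Remark~\ref{rem.max}.

\subsection{A zero mode for smooth maps}\label{subsec.smooth}
We first show that for every smooth map of nonzero degree, whatever its Lipschitz constant, $\ker(D_t)\ne0$ for some $t\ge0$.

The family $D_t$ is affine in $t$ and consists of selfadjoint operators with a common domain and compact resolvent.
By Rellich's perturbation theorem \cite[Thm.~VII.3.9]{K}, such a family has an orthonormal eigenbasis $\phi_j(t)$ with eigenvalues $\nu_j(t)$, all depending analytically on $t\in\R$.
Differentiating the eigenvalue equation gives $\nu_j'=(F\phi_j,\phi_j)$.
By \eqref{eq.square}, $|\nu_j(t)|\to\infty$ as $t\to\infty$.

Suppose that no $\nu_j$ vanishes on $[0,\infty)$.
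Then each $\nu_j$ keeps its sign, and hence
\[
J(\eps)=\sum_j\int_0^\infty\eps\,\nu_j'(t)\,e^{-\eps^2\nu_j(t)^2}\,dt
=\sum_j\sgn(\nu_j(0))\int_{\eps|\nu_j(0)|}^\infty e^{-x^2}\,dx .
\]
Sum and integral converge absolutely by \eqref{eq.integrable}, since $|\nu_j'|\le1$.
The $\nu_j(0)$ are the eigenvalues of $D$, which are symmetric about $0$.
Thus the terms cancel in pairs and $J(\eps)=0$ for all $\eps>0$.
This contradicts Lemma~\ref{lem.degree}.

\subsection{A zero mode for Lipschitz maps}
Choose smooth maps $f^{(i)}\to f$ as in Remark~\ref{rem.smooth}.
For large $i$ they have nonzero degree, so there are $t_i\ge0$ and spinors $\psi_i$ with $\|\psi_i\|=1$ and
\[
D\psi_i=-t_i\,\gamma(f^{(i)})\psi_i .
\]
By Lemma~\ref{lem.estimate}, the numbers $t_i=\|D\psi_i\|$ are bounded, so the $\psi_i$ are bounded in $H^1$.
Along a subsequence, $t_i\to t\ge0$ and $\psi_i\to\phi$ in $L^2$.
Then $D\psi_i\to-tF\phi$ in $L^2$.
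Since $D$ is closed, we have found
\[
\phi\in H^1(M;S)\qquad\text{with}\qquad\|\phi\|=1,\qquad D\phi=-tF\phi .
\]

\subsection{Proof of the estimate}
Lemma~\ref{lem.estimate} now gives
\begin{equation}\label{eq.chain}
\lambda_1(\D^2)=\lambda_1(D^2)\le\|D\phi\|^2=t^2\le\frac{n^2}4 ,
\end{equation}
which is \eqref{eq.main}.

\subsection{The round sphere}\label{subsec.sphere}
We recall Friedrich's lower bound \cite{F}.
By the Cauchy--Schwarz inequality, every spinor field on any spin $n$-manifold satisfies
\begin{equation}\label{eq.CS}
|\nabla\psi|^2\ge\tfrac1n|D\psi|^2 .
\end{equation}
If $\scal\ge n(n-1)$, the Lichnerowicz formula yields $\|D\psi\|^2\ge\frac1n\|D\psi\|^2+\frac{n(n-1)}4\|\psi\|^2$, and so $\lambda_1(D^2)\ge\frac{n^2}4$.
This applies to $\Sn$, where the identity map shows $\Rad(\Sn)\ge1$.
Comparing with \eqref{eq.main}, we see that $\Rad(\Sn)=1$ and that equality holds.
Spheres of other radii follow by scaling.

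\subsection{The equality discussion}\label{subsec.equality}
Assume that equality holds in \eqref{eq.main}, and hence throughout \eqref{eq.chain}.
Then $t=\frac n2$, and $\phi$ minimizes the Rayleigh quotient of $D^2$.
Therefore $D^2\phi=\frac{n^2}4\phi$ and $\phi$ is smooth.
The equation $D\phi=-\frac n2F\phi$ holds everywhere, both sides being continuous.

The Clifford relations give $\Re\langle F\phi,\gamma_a\phi\rangle=f_a|\phi|^2$.
On the nonempty open set $U:=\{\phi\ne0\}$ we thus have
\begin{equation}\label{eq.recover}
f_a=-\frac{\Re\langle D\phi,\gamma_a\phi\rangle}{t\,|\phi|^2},\qquad a=0,\dots,n .
\end{equation}
Hence $f$ is smooth on $U$.
Since $2t=n$, equality holds in \eqref{eq.estimate}, so $|df|_1=n$ on $U$.
The singular values of $df$ are at most $1$, so they all equal $1$ there.
Thus $f|_U$ is a local isometry, and $\scal=n(n-1)$ on $U$.

It remains to see that $U=M$.
Since $\phi$ vanishes outside $U$, we have $\scal\cdot\phi=n(n-1)\phi$ on all of $M$.
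The Lichnerowicz formula gives $\nabla^*\nabla\phi=\frac n4\phi$.
Using \eqref{eq.CS} and $|D\phi|=\frac n2|\phi|$, we find
\[
\tfrac12\operatorname{div}\grad|\phi|^2
=|\nabla\phi|^2-\Re\langle\nabla^*\nabla\phi,\phi\rangle
\ge\tfrac1n|D\phi|^2-\tfrac n4|\phi|^2=0 .
\]
A subharmonic function on a closed connected manifold is constant, so $U=M$.

Hence $f$ is a smooth local isometry on the closed manifold $M$, and therefore a Riemannian covering.
For $n\ge2$ the sphere has no nontrivial connected coverings, so $f$ is an isometry.
As $f$ was an arbitrary $1$-Lipschitz map of nonzero degree, the main theorem is proved.
\qed

\section{Concluding remarks and a question}\label{sec.conclusion}

\subsection{Llarull's theorem}
Suppose that $\scal\ge n(n-1)$ and that $f\colon M\to\Sn$ is $1$-Lipschitz of nonzero degree.
As observed in \cite{B}, Friedrich's bound then forces $\Rad(M)=1$ and equality in \eqref{eq.main}, so $f$ is an isometry.
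This is Llarull's rigidity theorem \cite{Ll} in its version for Lipschitz maps \cite{CHS,LT}, for smooth metrics.
It too is thus obtained without quoting an index theorem.

\subsection{The meaning of the trace integral}
If $\ker(D)=0$ and the $\nu_j$ are allowed to change sign, the computation in Section~\ref{subsec.smooth} shows that $J(\eps)/\sqrt\pi$ is the net number of eigenvalues of $D_t$ that cross zero upwards for $t>0$.
Lemma~\ref{lem.degree} is therefore an index formula: this number is $\pm\deg(f)$.
It has a short proof because the $n+1$ involutions $\gamma_a$ remove all divergent terms of the Dyson series.
Only one term survives in the limit, and it does not involve the curvature of $M$.

\subsection{The trace norm}
The first inequality in \eqref{eq.estimate} also gives B\"ar's refinement
\[
\lambda_1(\D^2)\le\tfrac14\operatorname*{ess\,sup}_M|df|_1^2
\]
for all Lipschitz maps of nonzero degree.
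The equality case is posed as a question in \cite{B}.
If equality holds, then $\phi$ is again a smooth eigenspinor of $D^2$, and \eqref{eq.recover} shows that $f$ is smooth away from its zeros.

\begin{question}
Can $\phi$ have zeros in this situation?
\end{question}

\end{document}
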